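# Dyck words and the two-stage threshold of the Z-channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev, Lebedev and Polyanskii proved that two-stage codes for the adversarial Z-channel pass from positive rate to zero rate at the error fraction $\tau_*=\max_{0<u<1}(u+u^3)/(1+4u^3)\approx0.44$. We give a short, self-contained proof that needs no machine computation. The new ingredient is a second-stage code whose columns are random Dyck words; it handles all list sizes at once. The converse is a weighted average of two elementary attacks. We also show that the rate is zero at $\tau_*$ itself.

## 1. Introduction

### The model

On the Z-channel, an adversary may change a transmitted 1 into a 0, but never a 0 into a 1. We identify binary words with their supports, so the received word is a subset of the transmitted word. Write $[r]=\{1,\dots,r\}$.

A *two-stage code* with $M$ messages and length $n=a+b$ works as follows. To send $i\in[M]$, the encoder transmits a set $A_i\subseteq[a]$ and learns the received set $Y\subseteq A_i$. It then transmits a set $B_i(Y)\subseteq[b]$, and some $Z\subseteq B_i(Y)$ is received. The code *corrects $t$ errors* if no output $(Y,Z)$ can arise from two different messages, each with at most $t$ errors in total.

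Given $Y$, the cheapest common second output for messages $i$ and $j$ is $B_i(Y)\cap B_j(Y)$. Producing it from message $i$ takes a total of
$$c_{ij}(Y)=|A_i|-|Y|+|B_i(Y)\setminus B_j(Y)|$$
errors. Hence the code corrects $t$ errors if and only if
$$\max\{c_{ij}(Y),\,c_{ji}(Y)\}>t\qquad\text{for all } i\ne j \text{ and all } Y\subseteq A_i\cap A_j. \tag{1}$$

Let $M(n,t)$ be the largest number of messages in such a code, over all splits $n=a+b$ with $a,b\ge0$. For $0<\tau<1$ put
$$R(\tau)=\limsup_{n\to\infty}\frac{\log_2M(n,\lfloor\tau n\rfloor)}{n}.$$
The paper [5] requires $1<a<n$. Our construction satisfies this for large $n$, and our upper bounds hold for all splits, so the results are valid under either convention.

**Theorem** (Lebedev, Lebedev and Polyanskii [5]). *Let*
$$\tau_*=\max_{0<u<1}\frac{u+u^3}{1+4u^3}.$$
*Then $R(\tau)>0$ for $\tau<\tau_*$, and $R(\tau)=0$ for $\tau>\tau_*$.*

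### Previous work

The proof in [5] is the only earlier proof I know. Its first stage narrows the message down to a list, and its second stage separates the members of that list.

Let $\tau_Z(L)$ be the supremum of the error fractions correctable by codes with $L$ words and no feedback. The scheme needs
$$\tau_Z(L)\ge\frac{1+w^{L-3}}4\qquad\text{for every }L\ge2,$$
where $w\approx0.661$ is the maximizer in the theorem. For $L\le10$, this is checked in [5] against a table of computed solutions of Borden's linear program [2]. For $L\ge11$, it is deduced from Levenshtein's codes based on Hadamard matrices. It is now known that $\tau_Z(L)=1/4+\Theta(L^{-2/3})$ [6, 8], but this asymptotic estimate does not settle the small cases.

The existence proof in [5] also uses random coding with expurgation and an optimized Chernoff exponent. It treats long lists with a separate second-stage code, analysed through a bound on constant-weight codes. The converse uses a list-decoding bound for all list sizes, a bound on the size of codes above error fraction $1/4$, and a compactness argument.

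### What is new

1. **One second-stage construction serves every list size**, from two to exponentially many. It rests on a single injection between sets of Dyck words (Lemma 1). This replaces the linear programs, the Hadamard codes and the separate scheme for long lists. I know of no earlier use of Dyck words for this purpose.
2. **One sampling lemma builds both stages.** No expurgation, constant-weight reduction or analysis of exponents is needed.
3. **The converse is a finite inequality**, proved using only pairs and triples of messages:
$$M(n,t)<3(n+1)^3\qquad\text{whenever } t\ge\tau_*n+1.$$
It also yields $R(\tau)\le1-\tau/\tau_*$ for $\tau\le\tau_*$. In particular $R(\tau_*)=0$, a case the theorem of [5] does not cover.

The list-then-separate design, its parameters and the two critical constraints come from [5]. Describing a low-rate code by the distribution of its columns is the viewpoint of Borden's program [2]. Lemmas 2 and 3 are standard arguments; a version of Lemma 3 appears in [5], where it is credited to Budkuley, Jaggi and Zhang. We do not reprove the side results of [5] or its numerical rate curve.

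We use two textbook facts without proof.

* A *Dyck word* of length $2k$ has $k$ ones and $k$ zeros, and each of its prefixes has at least as many ones as zeros. The number of such words is the Catalan number $C_k=\frac1{k+1}\binom{2k}{k}$ [9].
* A binomial random variable with $r$ trials differs from its mean by more than $d$ with probability at most $2e^{-2d^2/r}$ (Chernoff–Hoeffding [3, 4]).

### The constant

The derivative of $(u+u^3)/(1+4u^3)$ is $(1+3u^2-8u^3)/(1+4u^3)^2$. For $u>0$ it has the sign of $u^{-3}+3u^{-1}-8$, which is decreasing, positive at $1/2$ and negative at $3/4$. So the maximum over $[0,1]$ is attained at a unique point $w$, and
$$\tfrac12<w<\tfrac34 .$$
At this critical point the quotient equals the quotient of the derivatives of its numerator and denominator. Since $1+3w^2=8w^3$,
$$\tau_*=\frac{1+3w^2}{12w^2}=\frac{2w}3\in\left(\tfrac13,\tfrac12\right).$$

## 2. Positive rate below the threshold

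**Lemma 1 (Dyck words).** *For every $L\ge2$ there is a random word $X\in\{0,1\}^L$ such that*
$$\Pr(X_i=1,\ X_j=0)\ge\frac{1+w^{L-3}}4\qquad\text{for all } 1\le i<j\le L.$$

*Proof.* Let $k=\lceil L/2\rceil$, and let $X$ consist of the first $L$ letters of a uniformly random Dyck word of length $2k$.

Take any Dyck word of length $2k-2$, and insert a 1 and a 0 so that they occupy positions $i$ and $j$ respectively. The new 1 precedes the new 0, so the result is again a Dyck word. This map is injective. Therefore
$$\Pr(X_i=1,\ X_j=0)\ge\frac{C_{k-1}}{C_k}=\frac{k+1}{4k-2}=\frac14\left(1+\frac3{2k-1}\right).$$
For $L=2$ this suffices, because $3\ge w^{-1}$. For $L\ge3$,
$$\frac3{2k-1}\ge\frac3L=\prod_{\ell=3}^{L-1}\frac{\ell}{\ell+1}\ge\left(\frac34\right)^{L-3}\ge w^{L-3}. \qquad\blacksquare$$

**Lemma 2 (sampling).** *Let $\varepsilon>0$ and $1\le r\le n$, and suppose $e^{\varepsilon^2n}>2$. Consider at most $e^{\varepsilon^2n}$ events in a finite probability space. There is a sequence of $r$ outcomes in which, for each of these events $E$, the number of occurrences of $E$ is within $\varepsilon n$ of $r\Pr(E)$.*

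*Proof.* Draw the outcomes independently. By the Chernoff–Hoeffding bound, each event fails the requirement with probability at most $2e^{-2\varepsilon^2n}$. So the probability that some event fails it is at most $2e^{-\varepsilon^2n}<1$. ∎

In both applications the outcomes are binary words with one coordinate for each message under consideration. We write the $r$ outcomes as the columns of a matrix and use its rows, viewed as subsets of $[r]$, as codewords.

**Proof that $R(\tau)>0$ for $\tau<\tau_*$.** Put $\varepsilon=(\tau_*-\tau)/5$, and fix an integer $K\ge2$ with $w^K\le\varepsilon$. For large $n$, set
$$a=\left\lfloor\frac{n}{1+4w^3}\right\rfloor,\qquad b=n-a\ge4w^3a,\qquad M=\left\lfloor e^{\varepsilon^2n/K}\right\rfloor .$$

*First stage.* Let $U_1,\dots,U_M$ be independent bits, each equal to 1 with probability $w$. For each $S\subseteq[M]$ with $1\le|S|\le K$, consider the event that $U_i=1$ for all $i\in S$. It has probability $w^{|S|}$, and there are at most $M^K\le e^{\varepsilon^2n}$ such events. Lemma 2 with $r=a$ gives sets $A_1,\dots,A_M\subseteq[a]$ with
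$$|A_i|\ge wa-\varepsilon n,\qquad \Bigl|\bigcap_{i\in S}A_i\Bigr|\le w^{|S|}a+2\varepsilon n. \tag{2}$$
The second bound holds for *every* nonempty $S\subseteq[M]$. Indeed, if $|S|>K$, then any $K$ of the sets already have at most $w^Ka+\varepsilon n\le2\varepsilon n$ common elements.

*Second stage.* Given $Y\subseteq[a]$, let $S=\{i:Y\subseteq A_i\}$ be the list of possible messages, and let $L=|S|$. If $L\le1$, send anything. Otherwise, index the coordinates of the word $X$ of Lemma 1 by $S$, in increasing order. Apply Lemma 2 with $r=b$ to the events $\{X_i=1,\ X_j=0\}$ for $i<j$ in $S$; there are at most $M^2\le e^{\varepsilon^2n}$ of them. We obtain sets $B_i(Y)\subseteq[b]$, for $i\in S$, such that
$$|B_i(Y)\setminus B_j(Y)|\ge\frac{1+w^{L-3}}4\,b-\varepsilon n\ge(w^3+w^L)a-\varepsilon n\qquad(i<j\text{ in }S). \tag{3}$$

*Verification.* Let $i<j$ and $Y\subseteq A_i\cap A_j$. Then $i$ and $j$ both belong to the list $S$ of $Y$, and $Y\subseteq\bigcap_{m\in S}A_m$. By (2),
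$$|A_i|-|Y|\ge(w-w^L)a-3\varepsilon n .$$
When we add (3), the terms $w^La$ cancel:
$$c_{ij}(Y)\ge(w+w^3)a-4\varepsilon n\ge\tau_*n-2-4\varepsilon n=\tau n+\varepsilon n-2 .$$
This exceeds $\tau n$ for large $n$. By (1), the code corrects $\lfloor\tau n\rfloor$ errors, and so $R(\tau)\ge\varepsilon^2/(K\ln2)>0$. ∎

**Remark.** Taking all balanced words of length $2k$ as columns, as in [1, 8], gives the probability $k/(4k-2)$ in Lemma 1. That is too small for short lists. Keeping only the Dyck words raises it to at least $(k+1)/(4k-2)$ when $i<j$, and (1) needs only one of the two orders. For $L=2,\dots,6$ the resulting bounds are $1,\frac12,\frac12,\frac25,\frac25$, which are exactly the optimal values tabulated in [5].

## 3. Zero rate above the threshold

**Lemma 3 (averaging).** *Let $k\in\{2,3\}$, $p\in[0,1]$ and $N\ge3(r+1)$. If $F_1,\dots,F_N\subseteq[r]$ all have size $pr$, then some $k$ of them, with distinct indices, have more than $p^kr-1$ common elements.*

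*Proof.* For $x\in[r]$, let $p_x$ be the fraction of indices $i$ with $x\in F_i$, so that $\sum_xp_x=pr$. Choose $k$ indices independently and uniformly. The expected size of the intersection of the chosen sets is $\sum_xp_x^k\ge p^kr$, by convexity. Choices with a repeated index have total probability at most $3/N$, so they contribute at most $3r/N<1$ to this expectation. Hence some choice of distinct indices has more than $p^kr-1$ common elements. ∎

**Proposition 4.** *If a two-stage code of length $n=a+b$ has at least $3(n+1)^3$ messages and corrects $t$ errors, then $t<\tau_*n+1$.*

*Proof.* The pair $(|A_i|,|B_i(\varnothing)|)$ takes at most $(n+1)^2$ values. Keep $3(n+1)$ messages on which it is constant, and write its value as $(ua,vb)$ with $u,v\in[0,1]$.

*First attack: erase the whole first stage.* Take $Y=\varnothing$. By Lemma 3, there are two messages $i\neq j$ with $|B_i(\varnothing)\cap B_j(\varnothing)|>v^2b-1$. Both differences of these two sets have size less than $(v-v^2)b+1\le b/4+1$. By (1),
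$$t<ua+\frac b4+1. \tag{4}$$

*Second attack: leave three candidates.* By Lemma 3, there are three messages, say $1,2,3$, for which $Y=A_1\cap A_2\cap A_3$ has more than $u^3a-1$ elements. Write $B_i=B_i(Y)$, and number the messages so that $|B_1|\ge|B_2|\ge|B_3|$. The sets $B_1\setminus B_2$ and $B_2\setminus B_3$ are disjoint subsets of $[b]$. So for some $i\in\{1,2\}$,
$$|B_{i+1}\setminus B_i|\le|B_i\setminus B_{i+1}|\le\frac b2 .$$
By (1),
$$t<(u-u^3)a+\frac b2+1. \tag{5}$$

*Combining the attacks.* Put $\lambda=4\tau_*-1\in(0,1)$. Adding $1-\lambda$ times (4) to $\lambda$ times (5) gives
$$t<(u+u^3-4\tau_*u^3)\,a+\tau_*b+1 .$$
By the definition of $\tau_*$, we have $u+u^3\le\tau_*(1+4u^3)$. So the coefficient of $a$ is at most $\tau_*$, and $t<\tau_*n+1$. ∎

If $\tau>\tau_*$, then $\lfloor\tau n\rfloor\ge\tau_*n+1$ for large $n$. Proposition 4 gives $M(n,\lfloor\tau n\rfloor)<3(n+1)^3$, and hence $R(\tau)=0$. This completes the proof of the theorem.

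## 4. The threshold itself

Plotkin's shortening argument [7] now settles the remaining value of $\tau$.

**Corollary 5.** *For $0<\tau\le\tau_*$ we have $R(\tau)\le1-\tau/\tau_*$. Consequently, $R(\tau)>0$ if and only if $\tau<\tau_*$.*

*Proof.* The first transmitted bit depends only on the message, so at least half of the messages agree on it. Keep these messages and omit that bit, letting the encoder act as if it had been received correctly. This shows that $M(n,t)\le2M(n-1,t)$.

For large $n$, put $t=\lfloor\tau n\rfloor$ and $m=\lfloor(t-1)/\tau_*\rfloor$. Then $0\le m\le n$ and $t\ge\tau_*m+1$. By Proposition 4,
$$M(n,t)\le2^{n-m}M(m,t)<2^{n-m}\cdot3(n+1)^3 .$$
Since $m/n\to\tau/\tau_*$, the bound follows. ∎
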